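\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\WW{{\mathcal W}}
\def\MM{{\mathfrak M}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\bbG{\mathbb{G}}
\def\bbT{\mathbb{T}}
\def\sph{\widehat{\mathbb{C}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[The de Branges--Rovnyak models of a contraction]{Cyclic defect vectors and the de Branges--Rovnyak models of a contraction}
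\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A contraction is unitarily equivalent to the backward shift on a de Branges--Rovnyak space $\HH(b)$, with $b$ nonextreme and nonconstant, if and only if its defect indices are $2$ and $1$ and its defect space contains a cyclic vector for its adjoint. This corrects and simplifies a criterion of Mashreghi and Timotin, and we extend it to all matrix symbols. The functions $b$ that model a given contraction are parametrized by a subset of the Riemann sphere, and we determine exactly which subsets occur. In particular $b$ may be unique, which answers a question of the same authors. For nondegenerate matrix symbols the corresponding sets are determined up to a pluripolar set.
\end{abstract}

\maketitle

\section{Introduction}

Two questions come with any functional model: which operators does it represent, and in how many ways? We consider them for the backward shift $X_B$ on the space $\HH(B)$ that de Branges and Rovnyak~\cite{BR} associate with a contractive analytic function $B$. If the coefficient spaces of $B$ are left free, the operators $X_B$ are exactly the completely nonisometric contractions~\cite[Theorem 2.1]{BB}. The problem changes when the size of $B$ is prescribed, since that size need not agree with the defect indices of $X_B$. This already happens for a scalar function $b$ which is not an extreme point of the unit ball of $H^\infty$. The structure of $X_b$ is then described in~\cite[IV-7]{Sa}, and a vector valued version of this description has been given by Aleman and Malman~\cite{AM}.

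The scalar nonextreme case was studied by Mashreghi and Timotin~\cite{MT}. They showed that $T$ is unitarily equivalent to such an $X_b$ precisely when its characteristic function is $*$-inner and some linear combination of its two entries is outer. Their main theorem is a criterion in terms of $T$ itself, consisting of complete nonunitarity and four conditions (C1)--(C4). They also observed that very different functions $b$ may give the same operator, and asked whether $b$ is ever unique up to a unimodular constant.

We show in Theorem~\ref{th:main} that two conditions suffice, for matrix symbols of any size, extreme or not. The first is a relation between the defect indices. The second says that the defect space of $T$ contains a small enough cyclic subspace for $T^*$. In the scalar nonextreme case, complete nonunitarity, strong stability, the kernel condition and (C3) are all consequences. The cyclic vector takes the place of (C4), which, as stated in the arXiv version of~\cite{MT}, turns out to be too weak (Example~\ref{ex:C4}).

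Most of the work concerns the second question. Up to unimodular constants, the scalar functions that model $T$ correspond to certain lines in a two-dimensional space, hence to a subset of the Riemann sphere. Theorem~\ref{th:scalar} identifies the subsets that occur. They are obtained from a compact set $K$ with nonempty connected complement by deleting an $F_\sigma$ set of points at which $K$ is thin. Thus a contraction may have any finite number of models, or countably many, or a continuum. For matrix symbols the sphere is replaced by a Grassmannian. There our description (Theorem~\ref{th:matrix}) leaves a pluripolar set undetermined, but it is enough to show that every finite set occurs.

The operator theoretic part is an application of the classical theory of coisometric realizations~\cite{BR,ADRS,BB}. The restrictions on the set of models come from Rudin's extension~\cite{Ru} of Frostman's theorem. The use of covering maps to produce exceptional values goes back to Frostman~\cite{Fr}, and building a function from a surface with prescribed sheets is also a known technique; see~\cite{St}. For $F_\sigma$ sets of capacity zero in related exceptional value problems, see~\cite{Ma,Mc}. The construction in the matrix case borrows from the dense discs of~\cite{FW} and from the domains with narrow passages of~\cite{LLQR}.

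The paper is organized as follows. Section~2 collects the background. In Section~3 we find all symbols that model a given contraction and deduce the characterization. Section~4 translates it into function theory and compares it with~\cite{MT}. Sections~5 and~6 contain the two halves of the description of the sets of scalar models, which is stated in Section~7. Matrix symbols are the subject of Section~8.

\section{Preliminaries}

\subsection{Notation}

Hilbert spaces are separable, and $P_L$ is the orthogonal projection onto $L$. We write $\sph$ for the Riemann sphere, $\sigma$ for normalized Lebesgue measure on $\bbT$, and $N^+$ for the Smirnov class. A \emph{symbol} is an analytic function $B:\bbD\to\LL(\FF,\EE)$ whose values are contractions; it is an $m\times n$ symbol if $\dim\EE=m$ and $\dim\FF=n$. Two symbols \emph{coincide} if they differ by constant unitary factors on the left and on the right. A subspace $Y\subset H$ is \emph{cyclic} for an operator $A$ if $\bigvee_{k\ge0}A^kY=H$.

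\subsection{Contractions}

For a contraction $T$ on $H$ put $D_T=(I-T^*T)^{1/2}$ and $\DD_T=\overline{D_TH}$. The \emph{defect indices} of $T$ are $(d,d_*)=(\dim\DD_T,\dim\DD_{T^*})$. The operator
\[
J=\begin{pmatrix}T&D_{T^*}\\ D_T&-T^*\end{pmatrix}:H\oplus\DD_{T^*}\to H\oplus\DD_T
\]
is unitary. We will always denote by $\Theta$ the characteristic function of the \emph{adjoint} of $T$:
\[
\Theta(z)=-T^*+zD_T(I-zT)^{-1}D_{T^*}:\DD_{T^*}\to\DD_T .
\]
It is \emph{pure}, that is, $\|\Theta(0)x\|<\|x\|$ for $x\ne0$. The following facts are in~\cite[Chapters V and VI]{SF}. If $T$ is completely nonunitary, then $\Theta$ is inner if and only if $T^k\to0$ strongly. Every pure inner function $\Theta$ with values in $\LL(\FF,\EE)$ arises, up to coincidence, from the backward shift $T$ on $\KK_\Theta=H^2(\EE)\ominus\Theta H^2(\FF)$. A bounded square matrix function is outer if and only if its determinant is outer.

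\subsection{de Branges--Rovnyak spaces}

The space $\HH(B)$ consists of those $f\in H^2(\EE)$ for which
\begin{equation}\label{eq:norm}
\|f\|_{\HH(B)}^2=\sup_{g\in H^2(\FF)}\big(\|f+Bg\|_2^2-\|g\|_2^2\big)
\end{equation}
is finite. If $B$ is inner, then $\HH(B)=\KK_B$. Define
\[
X_Bf=\frac{f-f(0)}z,\qquad C_Bf=f(0),\qquad G_Bx=\frac{B-B(0)}{z}\,x .
\]
We say that $B$ \emph{models} $T$ if $T$ is unitarily equivalent to $X_B$. Coinciding symbols model the same contractions. The next lemma is classical; see~\cite[Theorem 2.1]{BB} and~\cite[Chapter 2]{ADRS}.

\begin{lemma}\label{le:real}
\begin{enumerate}
\item The operator
$U_B=\left(\begin{smallmatrix}X_B&G_B\\ C_B&B(0)\end{smallmatrix}\right)$
is a coisometry from $\HH(B)\oplus\FF$ onto $\HH(B)\oplus\EE$, the range of $C_B^*$ is cyclic for $X_B^*$, and $B(z)=B(0)+zC_B(I-zX_B)^{-1}G_B$.
\item Let $U=\left(\begin{smallmatrix}T&G\\ C&D\end{smallmatrix}\right):H\oplus\FF\to H\oplus\EE$ be a coisometry such that the range of $C^*$ is cyclic for $T^*$. Then $B(z)=D+zC(I-zT)^{-1}G$ is a symbol, and $h\mapsto C(I-zT)^{-1}h$ is a unitary from $H$ onto $\HH(B)$ that transforms $U$ into $U_B$.
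\end{enumerate}
\end{lemma}

To measure how far $B$ is from being extreme we use the prediction error operator $\Sigma_B\ge0$ of the weight $I-B^*B$, defined on $\FF$ by
\[
\langle\Sigma_Bx,x\rangle=\inf\{\|u\|_2^2-\|Bu\|_2^2:\ u\in H^2(\FF),\ u(0)=x\},
\]
and its rank $r(B)=\dim\overline{\ran}\,\Sigma_B$. If $\dim\FF=n<\infty$, the matrix form of Szeg\H{o}'s theorem~\cite{WM} says that
\begin{equation}\label{eq:szego}
\det\Sigma_B=\exp\int_\bbT\log\det(I-B^*B)\,d\sigma .
\end{equation}
So $r(B)=n$ exactly when $\log\det(I-B^*B)$ is integrable. For a scalar function, $r(b)=0$ if $b$ is extreme and $r(b)=1$ if it is not.

\begin{lemma}\label{le:rank}
Let $\NN=\ker U_B$. Then $\langle\Sigma_Bx,x\rangle=\|P_\NN(0\oplus x)\|^2$ for $x\in\FF$, and $r(B)=\dim\NN$.
\end{lemma}

\begin{proof}
If $u=x+zg$, then $Bu=B(0)x+z(G_Bx+Bg)$. Hence, by~\eqref{eq:norm},
\[
\langle\Sigma_Bx,x\rangle=\|x\|^2-\|B(0)x\|^2-\|G_Bx\|^2_{\HH(B)}=\|P_\NN(0\oplus x)\|^2 .
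\]
A vector of $\NN$ orthogonal to $0\oplus\FF$ has the form $f\oplus0$ with $X_Bf=0$ and $f(0)=0$, so it is zero. Therefore $x\mapsto P_\NN(0\oplus x)$ has dense range in $\NN$, which gives the second assertion.
\end{proof}

\subsection{Thin sets}

A set $A$ is \emph{thin} at $w$ if $w$ is not an accumulation point of $A$, or if some function $u$, subharmonic near $w$, satisfies
\[
\limsup_{z\to w,\ z\in A\setminus\{w\}}u(z)<u(w).
\]
The notion is local and conformally invariant, and no set is thin at an interior point. We need the following results from~\cite[\S\S3.3, 3.6, 3.8, 4.2, 5.5]{Ra}.

\smallskip
({\bf T1}) A polar $F_\sigma$ set is thin at every point. The union of two sets thin at $w$ is thin at $w$.

\smallskip
({\bf T2}) Let $R$ be a domain and $w\in\partial R$. If there is a barrier at $w$ (a negative subharmonic function on the part of $R$ near $w$, tending to $0$ at $w$), then the complement of $R$ is not thin at $w$.

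\smallskip
({\bf T3}) Let $K\subset\bbC$ be a nonpolar compact set with connected complement, and let $g$ be its equilibrium potential minus its energy. Then $g\ge0$ is subharmonic on $\bbC$, and $\{w\in K:g(w)>0\}$ is a polar $F_\sigma$ set that contains all points of $K$ at which $K$ is thin.

\smallskip
({\bf T4}) (Evans) A nonempty compact polar set carries a probability measure $\mu$ with $\int\log|z-w|\,d\mu(w)=-\infty$ at every point $z$ of the set.

\smallskip
({\bf T5}) The maximum principle for subharmonic functions that are bounded above on a bounded domain remains valid if a polar subset of the boundary is disregarded.

\section{The symbols that model a contraction}

Let $T$ be any contraction on $H$ and $\GG$ an auxiliary Hilbert space. Call a closed subspace $L\subset\DD_T\oplus\GG$ \emph{admissible} if $D_TP_{\DD_T}L$ is cyclic for $T^*$, and put
\[
B_L=P_L(\Theta\oplus I_\GG):\bbD\to\LL(\DD_{T^*}\oplus\GG,\,L).
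\]
No dimension is assumed finite in the next statement.

\begin{proposition}\label{pr:all}
A symbol models $T$ if and only if it coincides with $B_L$ for some $\GG$ and some admissible $L\subset\DD_T\oplus\GG$. In that case $r(B_L)$ is the codimension of $L$, and $\GG$ is the space of vectors $x$ for which $B_L(\cdot)x$ is constant.
\end{proposition}

\begin{proof}
Suppose $L$ is admissible and let $U=(I_H\oplus P_L)(J\oplus I_\GG)$. This is a coisometry from $H\oplus(\DD_{T^*}\oplus\GG)$ onto $H\oplus L$, with entries
\[
T,\qquad G=D_{T^*}P_{\DD_{T^*}},\qquad C=P_LD_T,\qquad D=B_L(0).
\]
The range of $C^*$ is $D_TP_{\DD_T}L$, and $D+zC(I-zT)^{-1}G=B_L(z)$. By Lemma~\ref{le:real}(2), $B_L$ models $T$. The dimension of $\ker U$ is the codimension of $L$, and it equals $r(B_L)$ by Lemma~\ref{le:rank}. Finally, $B_L(\cdot)x$ is constant if and only if $Gx=0$, that is, $x\in\GG$.

Conversely, let $T=X_B$ and $\NN=\ker U_B$. Adding the row $P_\NN$ to $U_B$ produces a unitary
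\[
\widehat U=\begin{pmatrix}T&G_B\\ \widehat C&\widehat D\end{pmatrix}:H\oplus\FF\to H\oplus(\EE\oplus\NN).
\]
Since $\widehat C^*\widehat C=D_T^2$ and $G_BG_B^*=D_{T^*}^2$, the polar decompositions of $\widehat C$ and $G_B^*$ identify $(\ker\widehat C^*)^\perp$ with $\DD_T$ and $(\ker G_B)^\perp$ with $\DD_{T^*}$. Moreover $\widehat U$ maps $0\oplus\ker G_B$ onto $0\oplus\ker\widehat C^*$: indeed, $\widehat U(0\oplus x)=0\oplus y$ is equivalent to $\widehat U^*(0\oplus y)=0\oplus x$. We use $\widehat U$ to identify these two kernels, and call them $\GG$. Now $\FF=\DD_{T^*}\oplus\GG$, $\EE\oplus\NN=\DD_T\oplus\GG$, and
\[
\widehat U=\begin{pmatrix}T&D_{T^*}\\ D_T&D'\end{pmatrix}\oplus I_\GG
\]
for some $D':\DD_{T^*}\to\DD_T$. Orthogonality of the columns gives $0=T^*D_{T^*}+D_TD'=D_T(T^*+D')$ on $\DD_{T^*}$. As $D_T$ is injective on $\DD_T$, we get $D'=-T^*$. Thus $U_B=(I_H\oplus P_L)(J\oplus I_\GG)$ with $L=\EE$. By Lemma~\ref{le:real}(1), $L$ is admissible and $B=B_L$.
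\end{proof}

For matrix symbols the auxiliary space can be eliminated.

\begin{theorem}\label{th:main}
Let $m,n\ge1$ and $0\le r\le n$ be integers, and let $T$ be a contraction with defect indices $(d,d_*)$. The following are equivalent:
\begin{enumerate}
\item $T$ is unitarily equivalent to $X_B$ for some $m\times n$ symbol $B$ with $r(B)=r$.
\item $T$ satisfies the two conditions

\smallskip
{\rm({\bf M1})} $d_*\le n$ and $d-d_*=m+r-n$;

\smallskip
{\rm({\bf M2})} $\DD_T$ contains a subspace of dimension at most $m$ that is cyclic for $T^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Proposition~\ref{pr:all} we may take $B=B_L$. If $k=\dim\GG$, then $n=d_*+k$ and $m+r=d+k$, whence (M1). The subspace $D_TP_{\DD_T}L$ satisfies (M2).

Assume (2), and take $\GG=\bbC^k$ with $k=n-d_*$, so that $d+k=m+r$. We need an admissible $L$ of dimension $m$. Note that $D_T$ is invertible on the finite dimensional space $\DD_T$. If $m\le d$, enlarge the subspace in (M2) to dimension $m$ and write it as $D_TL$ with $L\subset\DD_T$. If $m>d$, take $L=\DD_T\oplus\bbC^{m-d}$, which is possible because $m-d=k-r\le k$. In both cases $B_L$ is an $m\times n$ symbol that models $T$, and $r(B_L)=d+k-m=r$.
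\end{proof}

For $m=n=r=1$ the symbol is nonconstant exactly when $\GG=\{0\}$, that is, when $d_*=1$. We obtain the answer to the problem of~\cite{MT}.

\begin{corollary}\label{co:scalar}
A contraction $T$ is unitarily equivalent to $X_b$ for some nonconstant nonextreme $b$ if and only if $\dim\DD_T=2$, $\dim\DD_{T^*}=1$, and $\DD_T$ contains a cyclic vector for $T^*$.
\end{corollary}

\section{Outer minors and the earlier conditions}

From now on $T$ has defect indices $(m+n,n)$, with $1\le m,n<\infty$. Its \emph{set of models} is
\[
\MM(T)=\{L\subset\DD_T:\ \dim L=m,\ D_TL\text{ is cyclic for }T^*\}.
\]
By Proposition~\ref{pr:all}, the $m\times n$ symbols that model $T$ are, up to coincidence, the functions $P_L\Theta$ with $L\in\MM(T)$. All of them have $r=n$. For $m=n=1$ the next result is essentially~\cite[Theorem 3.1]{MT}.

\begin{proposition}\label{pr:outer}
An $m$-dimensional subspace $L\subset\DD_T$ belongs to $\MM(T)$ if and only if $T^k\to0$ strongly and $\det(P_{L^\perp}\Theta)$ is outer.
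\end{proposition}

\begin{proof}
Write $B=P_L\Theta$ and $A=P_{L^\perp}\Theta$, so that $A^*A\le I-B^*B$. Suppose $L\in\MM(T)$. The kernel of $(I_H\oplus P_L)J$ is $J^*(0\oplus L^\perp)$, so Lemma~\ref{le:rank} gives $\Sigma_B=A(0)^*A(0)$. This matrix is invertible since $r(B)=n$. By~\eqref{eq:szego},
\[
\int_\bbT\log\det(I-B^*B)\,d\sigma=\log|\det A(0)|^2\le\int_\bbT\log\det(A^*A)\,d\sigma ,
\]
and the left side is finite. Hence $A^*A=I-B^*B$ a.e., and $\Theta$ is inner. The unitary part of $T$ acts on a space orthogonal to every $T^{*k}\DD_T$, so $T$ is completely nonunitary. Therefore $T^k\to0$ strongly.

It remains to prove the equivalence when $T^k\to0$ strongly. In this case $\sum_k\|D_TT^kh\|^2=\|h\|^2$, so $\DD_T$ is cyclic for $T^*$. By Lemma~\ref{le:real}(2), the map $h\mapsto f_h=D_T(I-zT)^{-1}h$ is a unitary onto $\HH(\Theta)=\KK_\Theta$. A vector $h$ is orthogonal to all $T^{*k}D_TL$ exactly when $f_h$ takes its values in $L^\perp$. Since
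\[
\KK_\Theta\cap H^2(L^\perp)=H^2(L^\perp)\ominus AH^2(\DD_{T^*}),
\]
the space $D_TL$ is cyclic if and only if $A$ is outer, that is, $\det A$ is outer.
\end{proof}

Take now $m=n=1$. Fix an orthonormal basis of $\DD_T$, write $\Theta=\left(\begin{smallmatrix}\phi_1\\ \phi_2\end{smallmatrix}\right)$, and identify the line $\bbC(1,w)$ with $w\in\bbC$ and the line $\bbC(0,1)$ with $\infty$. For any pair in $H^\infty$, let $\OO(\phi_1,\phi_2)$ be the set of $w\in\sph$ for which $\phi_2-w\phi_1$ is outer; for $w=\infty$ this function is to be read as $\phi_1$. Proposition~\ref{pr:outer} says that
\begin{equation}\label{eq:MO}
\MM(T)=\OO(\phi_1,\phi_2)\quad\text{if }T^k\to0\text{ strongly},
\end{equation}
and that $\MM(T)$ is empty otherwise.

If $\MM(T)\neq\emptyset$, then $\phi_1,\phi_2$ are linearly independent. Indeed, we may choose the basis so that $\phi_1$ is outer. A relation $\phi_2=c\phi_1$ would then make $|\phi_1|$ constant on $\bbT$, and $\Theta$ would be a constant inner function, contrary to purity. It follows that the functions $P_L\Theta$ given by different lines are not proportional. Thus \emph{$\MM(T)$ is in bijection with the set of functions $b$ that model $T$, taken up to unimodular constants}.

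Let us compare Corollary~\ref{co:scalar} with~\cite[Theorem 7.2]{MT}; our references are to the arXiv version. A \emph{scalar model operator} is there the compression of the shift to $H^2\ominus\theta H^2$, with $\theta$ inner and nonconstant. The theorem asserts that a completely nonunitary $T$ has a nonextreme model if and only if:

\smallskip
(C1) $\dim\DD_T=2$ and $\dim\DD_{T^*}=\dim\ker T=1$;

(C2) $T^k\to0$ strongly;

(C3) no restriction of $T^*$ to an invariant subspace is unitarily equivalent to a scalar model operator;

(C4) some $\eta\in\DD_T$ lies in no invariant subspace of $T$ on which $T$ is unitarily equivalent to a scalar model operator.

\smallskip\noindent
These conditions are not sufficient.

\begin{example}\label{ex:C4}
Let $0<c<1/8$, let $\phi_1=z^2/\sqrt2$ and $\phi_2=(z-c)/(\sqrt2(1-cz))$, and let $T$ be the backward shift on $\KK_\Theta$. It is shown in~\cite[Example 4.2]{MT} that $T$ satisfies (C1)--(C3) and that no linear combination of $\phi_1,\phi_2$ is outer. So $\MM(T)=\emptyset$. We check that (C4) holds nevertheless.

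If $C$ denotes evaluation at $0$ on $\KK_\Theta$, then $I-T^*T=C^*C$. Hence $\DD_T$ contains
\[
\eta=C^*e_2=e_2-\Theta\Theta(0)^*e_2=e_2+\frac{c}{\sqrt2}\,\Theta,\qquad e_2=(0,1).
\]
The Taylor coefficients $CT\eta=\frac c2(0,1-c^2)$ and $CT^2\eta=\frac c2(1,c-c^3)$ are linearly independent. If $Y$ is an invariant subspace containing $\eta$ and $T'=T|Y$, then $I-T'^*T'=(C|Y)^*(C|Y)$ therefore has rank $2$. A scalar model operator has defect indices $(1,1)$, so $T'$ is not one.
\end{example}

The source of the difficulty is the inclusion $\DD_{T'}\subset\DD_T$ used in the proof of~\cite[Lemma 7.1]{MT}. In general one only has $\DD_{T'}=\overline{P_Y\DD_T}$.

\section{Restrictions on the set of models}

By~\eqref{eq:MO}, describing the sets of scalar models amounts to describing the sets $\OO(\phi_1,\phi_2)$. For a nonconstant $f\in N^+$ put
\[
u_f(w)=\int_\bbT\log|f-w|\,d\sigma-\log|f(0)-w|,\qquad w\in\bbC\setminus\{f(0)\}.
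\]
The integral is a logarithmic potential, so $u_f$ is subharmonic. Also $u_f\ge0$, and $u_f(w)=0$ exactly when $f-w$ is outer. We will use Rudin's theorem~\cite{Ru}: the set of $w$ for which $f-w$ has a nontrivial singular inner factor is polar.

\begin{lemma}\label{le:nec}
Let $f\in N^+$ be nonconstant, let $K=\sph\setminus f(\bbD)$, and let $F$ be the set of $w\in K\cap\bbC$ for which $f-w$ is not outer. Then $F$ is an $F_\sigma$ set, and $K$ is thin at every point of $F$.
\end{lemma}

\begin{proof}
By upper semicontinuity, $F$ is the union of the compact sets
\[
\{w\in K:\ |w|\le k,\ u_f(w)\ge1/k\},\qquad k\ge1 .
\]
For $w\in F$ the function $f-w$ has no zeros, so it has a singular factor. Thus $F$ is polar, and by (T1) it is thin everywhere. Since $u_f$ vanishes at the finite points of $K\setminus F$ and is positive on $F$, the set $K\setminus F$ is thin at each point of $F$. By (T1), so is $K$.
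\end{proof}

For covering maps the converse is true as well.

\begin{lemma}\label{le:cover}
Let $R\subset\bbD$ be a domain, $\pi:\bbD\to R$ a universal covering map, and $\zeta\in\bbC\setminus R$. Then $\pi-\zeta$ is outer if and only if $\bbC\setminus R$ is not thin at $\zeta$.
\end{lemma}

\begin{proof}
One implication is contained in Lemma~\ref{le:nec}. Suppose that $\pi-\zeta$ is outer. We may assume $\zeta\in\partial R$, since otherwise $\zeta$ is interior to $\bbC\setminus R$. No radial limit of $\pi$ belongs to $R$: otherwise the end of a radius would be mapped into an evenly covered disc, and would converge to a point of $\bbD$. Therefore $u_\pi$ is harmonic on $R\setminus\{\pi(0)\}$. It is positive there, since $\pi-w$ has a zero for each $w\in R$. As $u_\pi\ge0$ is upper semicontinuous and $u_\pi(\zeta)=0$, it tends to $0$ at $\zeta$. So $-u_\pi$ is a barrier, and (T2) applies.
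\end{proof}

\section{Construction of certain coverings}

Lemma~\ref{le:cover} shows that a covering map loses outerness at \emph{all} points where the omitted set is thin, whereas we want to lose it on a prescribed subset $F$. We will thicken the omitted set away from one compact piece of $F$ at a time, and place the resulting sets on different sheets.

Throughout this section $\Delta=\{|w-1|<1/2\}$, $K\subset\Delta$ is a nonempty compact set with connected complement, and $F\subset K$ is an $F_\sigma$ set at each point of which $K$ is thin. The \emph{hull} of a compact set is its union with the bounded components of its complement.

\begin{lemma}\label{le:thick}
There are compact sets $K_1,K_2,\dots$ with connected complements such that $K\subset K_j\subset\Delta$, $\bigcap_jK_j=K$, and
\[
F=\{w\in K:\ K_j\text{ is thin at }w\text{ for some }j\}.
\]
\end{lemma}

\begin{proof}
Let $K^0$ be the union of $K$ and a closed disc contained in $\Delta\setminus K$. It is nonpolar, has connected complement, and is thin at the points of $F$. Take $g$ as in (T3) for $K^0$, and let $N=\{w\in K^0:g(w)>0\}$. Then $F\subset N$. Since $g$ is upper semicontinuous, $F$ is a countable union of compact sets on each of which $g$ has a positive lower bound. Let $Q\ne\emptyset$ be one of them, with $g\ge4\epsilon>0$ on $Q$. We construct a compact set $K_Q$ with connected complement such that $K\subset K_Q\subset\Delta$ and the points of $K$ at which $K_Q$ is thin are exactly those of $Q$.

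Write $N\setminus Q$ as a countable union of compact polar sets $N_k$, and let $v_k$ be the potential given by (T4) for $N_k$. Since $\diam\Delta=1$, we have $v_k\le0$ on $\Delta$. Also $v_k$ is bounded on $Q$, which is disjoint from $N_k$. Choose $c_k>0$ so small that $v=\sum c_kv_k\ge-2\epsilon$ on $Q$. Then $u=g+v$ is subharmonic on $\Delta$, and
\[
u\ge2\epsilon\ \text{ on }Q,\qquad u\le0\ \text{ on }K^0\setminus Q .
\]
The set $W=\{z\in\Delta:u(z)<\epsilon\}$ is open and $K^0\setminus W=Q$. Put
\[
Z=\{z\in\bbC:\ \dist(z,K^0)\le\dist(z,\bbC\setminus W)\}.
\]
This set is closed and $K^0\subset Z\subset W\cup Q$, so it is a compact subset of $\Delta$. Every point of $K^0\setminus Q$ is interior to $Z$. Let $K_Q\subset\Delta$ be the hull of $Z$; it is not thin at any point of $K\setminus Q$.

A bounded component of $\bbC\setminus Z$ has its boundary in $W\cup Q$, and $Q$ is polar. By (T5), $u\le\epsilon$ on that component. Hence $u\le\epsilon$ on $K_Q\setminus Q$, while $u\ge2\epsilon$ on $Q$. So $K_Q\setminus Q$ is thin at each point of $Q$, and by (T1) so is $K_Q$.

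Finally, consider the hulls of the sets $\{z:\dist(z,K)\le1/k\}$ for large $k$. They are not thin at any point of $K$. Their intersection is $K$, because any point outside $K$ can be joined to $\infty$ by a path that avoids $K$. These hulls and the sets $K_Q$ form the required sequence.
\end{proof}

The sheets are supplied by an explicit function. Let $\Pi=\{|\im\zeta|<3\}$ and let $\kappa(z)=\frac6\pi\log\frac{1+z}{1-z}$, which maps $\bbD$ conformally onto $\Pi$. Put
\[
\psi_1=\cos^3\kappa,\qquad\psi_2=\sin^3\kappa,\qquad p=\psi_2/\psi_1 .
\]
The functions $\psi_1,\psi_2$ are bounded and have no common zero.

\begin{lemma}\label{le:sheets}
\begin{enumerate}
\item $p(\bbD)=\sph$.
\item $p^{-1}(\Delta)$ is the union of infinitely many Jordan domains $\Delta_j$, each mapped conformally onto $\Delta$. Their closures form a disjoint, locally finite family of compact subsets of $\bbD$.
\item For $w\in\Delta$, the function $\psi_2-w\psi_1$ has no singular inner factor.
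\end{enumerate}
\end{lemma}

\begin{proof}
From $e^{2i\zeta}=(1+i\tan\zeta)/(1-i\tan\zeta)$ we see that $\tan$ is an infinite cyclic covering from $\Pi$ onto
\[
\{t\in\sph:\ e^{-6}<|t-i|/|t+i|<e^{6}\}.
\]
The two omitted discs lie within distance $1/100$ of $i$ and $-i$. Each contains at most one cube root of a given number, and neither contains $0$ or $\infty$. This proves (1). The cube roots of the points of $\overline\Delta$ fill three disjoint closed Jordan domains, on which the argument is within $\pi/18$ of $0$, $2\pi/3$ or $-2\pi/3$. They miss the omitted discs, and lifting them gives (2).

The function $q=\sin^3-w\cos^3$ is entire, so $q\circ\kappa$ extends analytically across $\bbT\setminus\{\pm1\}$. Its singular measure is therefore carried by $\{\pm1\}$. An atom would force $q(x)\to0$ as $x\to+\infty$ or as $x\to-\infty$ along the real axis. This is impossible, since $q$ is periodic and not identically zero.
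\end{proof}

\begin{proposition}\label{pr:constr}
There are $\phi_1,\phi_2\in H^\infty$, with nonconstant quotient, such that $\OO(\phi_1,\phi_2)=K\setminus F$.
\end{proposition}

\begin{proof}
With $K_j$ as in Lemma~\ref{le:thick}, set
\[
R=\bbD\setminus\bigcup_j\,(p|\Delta_j)^{-1}(K_j).
\]
By Lemma~\ref{le:sheets}(2), $R$ is open. It is connected, because a path in $\bbD$ meets only finitely many of the removed sets, and can be diverted around each of them inside the connected set $(p|\Delta_j)^{-1}(\Delta\setminus K_j)$. Let $\pi:\bbD\to R$ be a universal covering map, and put $\phi_i=\psi_i\circ\pi$.

Suppose $w\notin K$. Then $w\in p(R)$: this follows from Lemma~\ref{le:sheets}(1) if $w\notin\Delta$, and from $\bigcap K_j=K$ if $w\in\Delta$. So $\phi_2-w\phi_1$ has a zero and is not outer.

Suppose $w\in K$. The zeros of $\psi_2-w\psi_1$ are the points $z_j=(p|\Delta_j)^{-1}(w)$, none of which is in $R$. By Lemma~\ref{le:sheets}(3), $\psi_2-w\psi_1=o\prod_j\beta_j$, where $o\in H^\infty$ is outer and $\beta_j$ is the Blaschke factor with zero $z_j$. Thus
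\[
\phi_2-w\phi_1=(o\circ\pi)\prod_j(\beta_j\circ\pi).
\]
The composition of an outer function with a self-map of $\bbD$ is outer (see~\cite{MR}), so $o\circ\pi$ is outer. The factor $\beta_j\circ\pi$ is $\pi-z_j$ times an invertible element of $H^\infty$. Near $z_j$, the complement of $R$ is a conformal copy of $K_j$. By Lemma~\ref{le:cover}, $\beta_j\circ\pi$ is therefore outer if and only if $K_j$ is not thin at $w$.

If $w\in F$, one of the factors is not outer, and then neither is the product. If $w\notin F$, each $\log|\beta_j\circ\pi|$ is the Poisson integral of a nonpositive function. Their sum is finite, so by monotone convergence it is again the Poisson integral of an integrable function. Hence $\phi_2-w\phi_1$ is outer.
\end{proof}

\section{The sets of scalar models}

We can now say exactly how much freedom there is in the choice of $b$.

\begin{theorem}\label{th:scalar}
For a set $E\subset\sph$ the following are equivalent:
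\begin{enumerate}
\item $E=\MM(T)$ for some contraction $T$ with defect indices $(2,1)$ and some orthonormal basis of $\DD_T$.
\item $E=K\setminus F$, where $K$ is compact, $\sph\setminus K$ is nonempty and connected, and $F\subset K$ is an $F_\sigma$ set at each point of which $K$ is thin.
\end{enumerate}
\end{theorem}

\begin{proof}
The empty set satisfies (2), and it satisfies (1) by Example~\ref{ex:C4}. Assume $E\ne\emptyset$. Applying a constant invertible matrix to a pair $(\phi_1,\phi_2)$ changes $\OO(\phi_1,\phi_2)$ by a M\"obius transformation, and every M\"obius transformation arises in this way. Condition (2) is invariant under these transformations.

Suppose (1) holds. After a change of basis, $\phi_1$ is outer. Then $f=\phi_2/\phi_1$ belongs to $N^+$, and it is nonconstant since $\phi_1,\phi_2$ are linearly independent. By~\eqref{eq:MO}, $E$ consists of $\infty$ and the points $w$ for which $f-w$ is outer. Now Lemma~\ref{le:nec} gives (2).

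Suppose (2) holds. Since $K$ misses a disc, some M\"obius transformation maps it into $\Delta$. Applying Proposition~\ref{pr:constr} and transforming back, we find a bounded pair with nonconstant quotient and $\OO(\phi_1,\phi_2)=E$. Divide both functions by the outer function of modulus $(|\phi_1|^2+|\phi_2|^2)^{1/2}$. This does not change $\OO$, and it produces a nonconstant, hence pure, inner column $\Theta$. By~\eqref{eq:MO}, the backward shift on $\KK_\Theta$ has $E$ as its set of models.
\end{proof}

For instance, every compact set with nonempty connected complement occurs. So does $\{1/k:k\ge1\}$, which is not closed, while a circle or an open disc does not. Since the sets in (2) are $G_\delta$ sets, we also get the following.

\begin{corollary}
Up to unimodular constants, the number of functions $b$ that model a contraction with defect indices $(2,1)$ is one of $0,1,2,\dots,\aleph_0,2^{\aleph_0}$, and each of these values is attained.
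\end{corollary}

The question that closes~\cite{MT} asks for a nonextreme $b$, with associated outer function $a$, such that $\alpha a+\beta b$ is outer only when $\beta=0$. This is the case in which $\MM(T)$ is a single point. It can even be realized by a rational function.

\begin{example}
Let $q$ be a polynomial without zeros in $\overline\bbD$ such that $|q|^2=1+|1-z|^4$ on $\bbT$, and put
\[
b=z^2/q,\qquad a=(1-z)^2/q .
\]
Then $a$ is outer and $|a|^2+|b|^2=1$ on $\bbT$. The function $z/(1-z)$ maps $\bbD$ onto $\{\re s>-1/2\}$, so its square $b/a$ maps $\bbD$ onto $\bbC$. Hence $\alpha a+\beta b$ vanishes somewhere in $\bbD$ whenever $\beta\neq0$.
\end{example}

\section{The sets of matrix models}

Identify $\DD_T$ with $\bbC^{m+n}$, and let $\bbG_k$ be the Grassmannian of its $k$-dimensional subspaces, so that $\MM(T)\subset\bbG_m$. For $\Omega\subset\bbG_n$ put
\[
\Omega^\circ=\{L\in\bbG_m:\ L\cap V=\{0\}\text{ for all }V\in\Omega\}.
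\]
When $m=n=1$ this is the complement of $\Omega$. For an $(m+n)\times n$ matrix $M$ write $\delta_L(M)=\det(P_{L^\perp}M)$. This polynomial in $M$ is defined up to a unimodular constant, and locally it can be chosen continuous in $L$. It is nonzero at $M$ exactly when $M$ has rank $n$ and $L\cap\ran M=\{0\}$. We call $T$ \emph{nondegenerate} if no $\delta_L\circ\Theta$ vanishes identically. For $m=n=1$ this is automatic when $\MM(T)\neq\emptyset$.

\begin{theorem}\label{th:matrix}
\begin{enumerate}
\item For every nonempty domain $\Omega\subset\bbG_n$ there is a nondegenerate contraction $T$ with defect indices $(m+n,n)$, such that $T^k\to0$ strongly and $\MM(T)=\Omega^\circ$.
\item Conversely, if $T$ is a nondegenerate contraction with these defect indices, then $\MM(T)=\Omega^\circ\setminus F$ for some nonempty domain $\Omega\subset\bbG_n$ and some pluripolar set $F$.
\end{enumerate}
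\end{theorem}

\begin{proof}
(1) The matrices of rank $n$ whose range belongs to $\Omega$ form a domain $\WW$, and $L\in\Omega^\circ$ exactly when $\delta_L$ has no zero in $\WW$. We first find an analytic curve in $\WW$ that detects all $L\notin\Omega^\circ$, and then restrict it so as to control its growth.

If $L\notin\Omega^\circ$, there is an affine map $\ell:\overline\bbD\to\WW$ such that $\delta_L\circ\ell$ vanishes at $0$ and nowhere on $\bbT$. By Rouch\'e's theorem, $\delta_{L'}\circ\ell'$ has an isolated zero in $\bbD$ whenever $L'$ is close to $L$ and $\ell'$ is analytic and uniformly close to $\ell$ on $\overline\bbD$. In particular $\Omega^\circ$ is compact. Countably many of these neighborhoods cover $\bbG_m\setminus\Omega^\circ$; let $\ell_1,\ell_2,\dots$ be the corresponding maps. Put
\[
Y=[0,\infty)\cup\bigcup_{k\ge1}(4k+\overline\bbD),
\]
and choose a continuous $\Psi_0:Y\to\WW$ with $\Psi_0(4k+z)=\ell_k(z)$ for $|z|\le1$. The set $\sph\setminus Y$ is connected and locally connected at $\infty$, and the components of the interior of $Y$ are bounded and locally finite. By Nersesyan's theorem~\cite[Chapter IV]{Ga}, a function continuous on such a set and analytic in its interior can be approximated by entire functions within any positive continuous error function. We thus obtain an entire matrix function $\Psi$ such that $\Psi(Y)\subset\WW$ and $\delta_L\circ\Psi$ has an isolated zero in $Y$ for every $L\notin\Omega^\circ$.

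Choose an open set $R_0\supset Y$, contained in $\{\re z>-1,\ |\im z|<2\}$, whose closure is mapped by $\Psi$ into $\WW$. The function
\[
\lambda(z)=\log^+\|\Psi(z)\|+\sup_{L\in\Omega^\circ}\big|\log|\delta_L(\Psi(z))|\big|
\]
is bounded on bounded subsets of $R_0$; an empty supremum is taken to be $0$. Let $x_k=4k-2$, and for $k\ge0$ let $s_k$ be the supremum of $\lambda^2$ on $R_0\cap\{\re z\le x_{k+1}\}$. Given numbers $0<t_k<1$, remove from $R_0$ the sets $\{x_k+iy:|y|\ge t_k\}$, $k\ge1$, and let $R$ be the component of the remainder that contains $Y$. Define $h_k$ on $R$ by $h_k(z)=1$ if $\re z\ge x_k$, and
\[
h_k(z)=\min\Big\{1,\ \frac{\log\big((x_k+3)/|z-x_k|\big)}{\log\big((x_k+3)/t_k\big)}\Big\}\qquad\text{if }\re z<x_k .
\]
This function is nonnegative, and it equals $1$ near every point of $R$ on the line $\re z=x_k$. Hence it is superharmonic on $R$. As $h_k(0)\to0$ when $t_k\to0$, we can choose the $t_k$ so that $h=s_0+\sum_{k\ge1}s_kh_k$ is finite at $0$. Then $h$ is a superharmonic majorant of $\lambda^2$ on $R$.

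Let $\pi:\bbD\to R$ be a universal covering map with $\pi(0)=0$, and let $\Phi=\Psi\circ\pi$. We have
\[
\int_\bbT\lambda(\pi(\rho\zeta))^2\,d\sigma(\zeta)\le h(0),\qquad 0<\rho<1 .
\]
By uniform integrability, the entries of $\Phi$ are in $N^+$, and $\delta_L\circ\Phi$ is outer for $L\in\Omega^\circ$. For every other $L$, the function $\delta_L\circ\Phi$ has an isolated zero.

Multiplying by a scalar outer function, we may assume that $\Phi$ is bounded. Since it has rank $n$, its inner--outer factorization is $\Phi=\Theta\Phi_0$, with $\Theta$ inner of size $(m+n)\times n$ and $\Phi_0$ outer of size $n\times n$. Then $\delta_L\circ\Phi=(\delta_L\circ\Theta)\det\Phi_0$. So $\delta_L\circ\Theta$ never vanishes identically, and it is outer exactly when $L\in\Omega^\circ$. The function $\Theta$ is pure: otherwise $\Theta(z)x$ would be a constant $y\neq0$ for some $x$, and $\delta_L\circ\Theta$ would vanish identically for any $L$ containing $y$. By Proposition~\ref{pr:outer}, the backward shift on $\KK_\Theta$ has the required properties.

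(2) If $\MM(T)=\emptyset$, take $\Omega=\bbG_n$. Otherwise $\Theta$ is inner and some $\delta_{L_0}\circ\Theta$ is outer; in particular $\Theta(z)$ has rank $n$ for all $z\in\bbD$. Let $K$ be the set of $L$ for which $\delta_L\circ\Theta$ has no zeros. It is compact, by nondegeneracy and Hurwitz's theorem. The subspaces $V\in\bbG_n$ that meet every $L\in K$ trivially form an open set. Let $\Omega$ be its component containing the curve $z\mapsto\ran\Theta(z)$. Then $\Omega^\circ=K$, and we must show that $F=K\setminus\MM(T)$ is pluripolar.

For $0<\rho\le1$ put $u_\rho(L)=\int_\bbT\log|\delta_L(\Theta(\rho\zeta))|\,d\sigma(\zeta)$. These functions are nonpositive and increase with $\rho$. If $u=\sup_{\rho<1}u_\rho$, then $F\subset\{u<u_1\}$ by Proposition~\ref{pr:outer}. For the invariant probability measure on $\bbG_m$, the polar decomposition of $M$ gives
\[
\int_{\bbG_m}\log|\delta_L(M)|\,dL=c+\tfrac12\log\det(M^*M)
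\]
with a finite constant $c$. Now $|\delta_{L_0}\circ\Theta|^2\le\det(\Theta^*\Theta)\le1$, and $\delta_{L_0}\circ\Theta$ is outer. So the functions $\log\det(\Theta^*\Theta)(\rho\zeta)$ are uniformly integrable, and they tend to $0$ a.e.\ as $\rho\to1$. It follows that $\int u\,dL=c=\int u_1\,dL$, whence $u=u_1$ almost everywhere.

In the chart where $L$ is the graph of an $n\times m$ matrix $W$, we have
\[
|\delta_L(M)|=|\det(M_2-WM_1)|\,\det(I+WW^*)^{-1/2},
\]
where $M_1,M_2$ are the two blocks of $M$. Thus all the $u_\rho$ become plurisubharmonic after the addition of one smooth function, and the upper semicontinuous regularization of $u$ is $u_1$. By the theorem of Bedford and Taylor~\cite{BT}, the supremum of a family of plurisubharmonic functions, locally uniformly bounded above, differs from its regularization only on a pluripolar set. So $\{u<u_1\}$ is pluripolar.
\end{proof}

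\begin{corollary}
For all $m,n\ge1$, every finite subset $E$ of $\bbG_m$ is the set of models of some contraction with defect indices $(m+n,n)$ whose powers tend strongly to $0$.
\end{corollary}

\begin{proof}
Let $\Omega$ be the set of $V\in\bbG_n$ that meet every $L\in E$ trivially. Its complement is a proper algebraic subset, so $\Omega$ is a nonempty domain, and clearly $E\subset\Omega^\circ$. Let $L'\notin E$. A complex vector space is not a finite union of proper subspaces, so some nonzero $y\in L'$ belongs to no $L\in E$. For the same reason $\bbC y$ can be enlarged, one dimension at a time, to an element of $\Omega$. Thus $L'\notin\Omega^\circ$, and Theorem~\ref{th:matrix}(1) applies.
\end{proof}

Taking $E$ empty shows that (M2) cannot be dropped from Theorem~\ref{th:main} for any size when $r=n$, even if $T^k\to0$ strongly. Taking $E$ to be a point gives, in every size, a symbol $B$ with $\log\det(I-B^*B)$ integrable which is determined by $X_B$, up to coincidence, among the symbols of that size.

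Unlike Theorem~\ref{th:scalar}, Theorem~\ref{th:matrix} does not identify the exceptional sets, and we leave this point open.

\smallskip
{\bf Question:} For $m+n\ge3$, which pluripolar sets $F\subset\Omega^\circ$ have the property that $\Omega^\circ\setminus F$ is a set of models?

\end{document}
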